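\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\lann}{l.ann}
\DeclareMathOperator{\rann}{r.ann}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Noetherian Hopf algebras of small injective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noetherian Hopf algebra $H$ is shown to have GK-dimension one precisely when
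$\Ext^1_H(k,H)$ contains a nonzero finite dimensional submodule. If $H$ has finite
GK-dimension, it suffices that $\Ext^1_H(k,H)\neq 0$. It follows that 1) noetherian
AS-Gorenstein Hopf algebras of injective dimension one are affine and PI, and 2) the
Brown-Goodearl question has a positive answer for Hopf algebras of injective dimension one
and finite GK-dimension. We also prove that noetherian AS-regular Hopf algebras of dimension
two are Auslander-regular.
\end{abstract}
\maketitle

\section{Introduction}
We work over an arbitrary field $k$. Noetherian means left and right noetherian, and a Hopf
algebra is not assumed to be affine unless this is stated.

Two questions have guided much of the work on noetherian Hopf algebras. The first goes back to
Brown and Goodearl \cite{BG}, and we quote the form given in \cite[Question 1.1]{Br}. The
second is due to Wu and Zhang \cite[Question 5.1]{WZ}.

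\smallskip
(\textbf{Q1}) \emph{Is every noetherian Hopf algebra AS-Gorenstein and Auslander-Gorenstein}?

(\textbf{Q2}) \emph{Is every noetherian Hopf algebra affine}?
\smallskip

Wu and Zhang \cite{WZ} answered (Q1) for affine PI Hopf algebras. The other classes for which
the answer is known are surveyed in \cite{Br}. Most of them are treated by means of a good
filtration or a chain of skew polynomial extensions. Recently Sciandra \cite{Sc} proved that
the antipode of a noetherian Hopf algebra is bijective. Huang, Tang, Wang and Zhang
\cite{HTWZ} then answered (Q2) for Hopf algebras with no free subalgebra of rank two. Zhao and
Zhou \cite{ZZ} showed that all nonzero one-sided ideals of a noetherian Hopf algebra have the
same Gelfand-Kirillov dimension (GK-dimension for short).

Much more is known in GK-dimension one. A noetherian Hopf algebra of GK-dimension one is
AS-Gorenstein of injective dimension one, so it has a homological integral in the sense of Lu,
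Wu and Zhang \cite{LWZ}. Over an algebraically closed field of characteristic $0$, the prime
ones of finite global dimension were classified by Brown and Zhang \cite{BZ2} and by Wu, Liu
and Ding \cite{WLD}. In all of these works the growth is a hypothesis and the homological
properties are a conclusion.

The purpose of this paper is to reverse that implication. Our main result (Theorem \ref{main})
says that the following four conditions on a noetherian Hopf algebra $H$ are equivalent:
\begin{itemize}
\item $\GK H=1$;
\item $H$ is AS-Gorenstein of injective dimension one;
\item $\Ext^1_H(k,H)$ has a nonzero finite dimensional submodule;
\item $\Ext^1_H(k,H)\neq 0$ and $\GK H<\infty$.
\end{itemize}
Here $H$ need not be prime or of finite global dimension. In injective dimension one, this
answers (Q1) for Hopf algebras of finite GK-dimension. It also gives the Auslander condition
and affineness for AS-Gorenstein Hopf algebras of that dimension, with no hypothesis on growth.

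The model is the theory of ends of groups, begun by Freudenthal and Hopf \cite{Ho}. An infinite
finitely generated group $G$ has $1+\dim\Ext^1_{kG}(k,kG)$ ends. If it has two ends, then it is
virtually cyclic, and if its growth is subexponential, then it has at most two ends. A Hopf
algebra has no Cayley graph, so both statements require other proofs.

For the first statement we use the fact that an element of a tensor product is a finite sum.
Tensoring an integral with a module $Y$ gives a finite dimensional submodule of a tensor
product, and this must vanish unless $Y$ itself has a nonzero finite dimensional submodule.
The same observation computes the top Ext-group of every finitely generated module over a
noetherian AS-Gorenstein Hopf algebra of any dimension (Theorem \ref{top}). From this we obtain
the Auslander condition in dimension two, when $H$ is semiprime or has finite global dimension
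(Theorem \ref{two}).

The second statement is harder. We translate classes of $\Ext^1_H(k,H)$ to get many derivations
$H\to H\otimes H$, and we normalize them by inner derivations. Generic linear functionals play
the part of a spanning forest. The normalized derivations lie in a module of very small uniform
dimension, and a counting lemma of Zhao and Zhou then bounds their number.

We do not settle (Q1) or (Q2) in general. Even in injective dimension one, our arguments leave
open the case in which $\GK H=\infty$ and $\Ext^1_H(k,H)$ has no nonzero finite dimensional
submodule.

Section 2 fixes the notation and states the results that we quote. Three elementary lemmas are
proved in Section 3. Section 4 treats the top Ext-group and dimension two. In Section 5 we pass
from integrals to growth, and in Section 6 from growth to integrals. The main result and its
corollaries are given at the end of that section.

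\section{Preliminaries}

Our general references are \cite{Mo} for Hopf algebras and \cite{MR} for noetherian rings.
Modules are left modules unless we say otherwise. The structure maps of a Hopf algebra $H$ are
$\Delta$, $\epsilon$ and $S$. We write $\Delta(h)=\sum h_1\otimes h_2$ and $H^+=\ker\epsilon$.

\subsection{}{\bf Notions from ring theory.}

Let $R$ be a noetherian algebra with prime radical $N$. A finitely generated $R$-module $M$ has
a largest finite dimensional submodule $M_f$, and $(M/M_f)_f=0$. The uniform dimension of $M$
is denoted by $\udim M$.

\smallskip\noindent
$\bullet$ \emph{Quotient rings}. An ideal contained in no minimal prime contains an element
which is regular modulo $N$. By Small's theorem, $R$ has an artinian classical quotient ring if
and only if all elements which are regular modulo $N$ are regular \cite[Chapter 4]{MR}.

\smallskip\noindent
$\bullet$ \emph{Growth}. Suppose that $R$ is generated by a finite dimensional subspace
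$V\ni 1$, and put $b(n)=\dim V^n$. The growth of $R$ is \emph{subexponential} if
$b(n)^{1/n}\to 1$. In this case
\begin{equation}\label{ratio}
\liminf_{n\to\infty}\frac{b(n+l)}{b(n)}=1\qquad\text{for every } l\geqslant 0 .
\end{equation}

\smallskip\noindent
$\bullet$ \emph{Auslander condition}. Suppose that $R$ has finite injective dimension on both
sides. Then every finitely generated module $M$ satisfies the biduality
\begin{equation}\label{bidual}
M\cong\RHom_{R^{op}}(\RHom_R(M,R),R).
\end{equation}
We call $R$ \emph{Auslander-Gorenstein} if $\Ext^j_{R^{op}}(X,R)=0$ whenever $j<i$ and $X$ is a
submodule of $\Ext^i_R(M,R)$ with $M$ finitely generated, and if the same holds with the sides
exchanged. If the global dimension is also finite, $R$ is \emph{Auslander-regular}.

\subsection{}{\bf Homological integrals.}

A noetherian Hopf algebra $H$ is \emph{AS-Gorenstein of dimension $d$} if ${}_HH$ has injective
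dimension $d$, the space $\Ext^i_H(k,H)$ is zero for $i\neq d$ and one-dimensional for $i=d$,
and the same is true for right modules. It is \emph{AS-regular} if, moreover, its global
dimension is finite. The right module $\int^l=\Ext^d_H(k,H)$ is the \emph{left homological
integral} of $H$ \cite{LWZ}. By \eqref{bidual},
\begin{equation}\label{dualint}
\RHom_{H^{op}}\big(\textstyle\int^l,H\big)\cong k[-d].
\end{equation}
For an arbitrary noetherian Hopf algebra we consider the right $H$-module
$$E(H):=\Ext^1_H(k,H).$$

\smallskip\noindent
$\bullet$ \emph{Tensor products}. A tensor product of left modules carries the diagonal action.
For every left module $Y$, the map
\begin{equation}\label{Phi}
\Phi(h\otimes y)=\sum h_1\otimes S(h_2)y
\end{equation}
is an isomorphism from $H\otimes Y$ onto the free module $H\otimes Y$ on which $H$ acts through
the first factor only. If $Y$ is finite dimensional, then
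$\Ext^i_H(Y,H)\cong\Ext^i_H(k,H\otimes Y^*)$, whence
\begin{equation}\label{fd}
\dim\Ext^i_H(Y,H)=\dim Y\cdot\dim\Ext^i_H(k,H).
\end{equation}
If $X$ is a right module and $Y$ a left module, we make $X\otimes Y$ a right module by
\begin{equation}\label{right}
(x\otimes y)\cdot h=\sum xh_1\otimes S(h_2)y .
\end{equation}
There is a natural isomorphism $(X\otimes Y)\otimes_Hk\cong X\otimes_HY$. The right module
$H\otimes Y$ is free, because $(1\otimes y)\cdot h=\Phi(h\otimes y)$. Taking direct limits, we
see that $X\otimes Y$ is flat whenever $X$ is flat.

\smallskip\noindent
$\bullet$ \emph{Extension of scalars}. If $H$ is noetherian, then $H(t):=H\otimes k(t)$ is a
noetherian Hopf algebra over the field $k(t)$, and $E(H(t))\cong E(H)\otimes k(t)$. If $H$ is
semiprime, so is $H(t)$. If $H$ is affine, then $H(t)$ is affine over $k(t)$ with the same
growth function.

\subsection{}{\bf Known results.}

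A finite dimensional Hopf algebra is self-injective \cite[Theorem 2.1.3]{Mo}. Hence $H$ is
infinite dimensional if $E(H)\neq0$. An infinite dimensional Hopf algebra has no nonzero finite
dimensional one-sided ideal \cite{Sw}. These two facts will be used without further reference.

\begin{theorem}\label{known}
Let $H$ be a noetherian Hopf algebra.

\emph{(a) \cite[Theorem 6.1]{Sc}} The antipode of $H$ is bijective.

\emph{(b) \cite{LZ}} If $H$ is artinian, then it is finite dimensional.

\emph{(c) \cite[Corollary 0.3]{HTWZ}} If every affine subalgebra of $H$ has subexponential
growth, for instance if $\GK H<\infty$, then $H$ is affine.

\emph{(d) \cite[Theorems 0.1 and 0.2]{WZ}} If $H$ is affine and PI, then it is AS-Gorenstein and
Auslander-Gorenstein, and its injective dimension equals $\GK H$.
\end{theorem}

By (a), the antipode turns every statement on left modules into one on right modules. The next
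theorem collects \cite[Theorems 3.2 and 4.4, Corollary 4.8]{ZZ}.

\begin{theorem}\label{zz}
Let $H$ be a noetherian Hopf algebra.

\emph{(a)} For each $0\neq a\in H$ there is a constant $C_a$ such that
$\dim W\leqslant C_a\dim(aW)$ for all finite dimensional right coideals $W$ of $H$.

\emph{(b)} Every nonzero one-sided ideal of $H$, viewed as a module, and every factor of $H$ by
a minimal prime ideal has GK-dimension equal to $\GK H$.

\emph{(c)} If $\GK H<\infty$, then all primes occurring in an affiliated series of $H_H$ are
minimal.
\end{theorem}

\begin{lemma}\label{quot}
A noetherian Hopf algebra $H$ which is semiprime or has finite GK-dimension has an artinian
classical quotient ring.
\end{lemma}
\begin{proof}
The semiprime case is Goldie's theorem. The other case follows from Theorem \ref{zz}(c) by a
standard argument. The terms of an affiliated series of $H_H$ are ideals. A factor with
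affiliated prime $P$ is finitely generated on the left and fully faithful as a right
$H/P$-module, so it is torsion-free over $H/P$. Hence an element which is regular modulo every
minimal prime has zero left annihilator. Applying $S$, we find that its right annihilator is
zero as well, and Small's theorem applies.
\end{proof}

\section{Some linear algebra}

The first lemma of this section is used in Sections 4 and 5, and the other two in Section 6.

\begin{lemma}\label{finite}
Let $H$ be a Hopf algebra with bijective antipode, $X$ a right module and $Y$ a left module. If
$Y$ has no nonzero finite dimensional submodule, then neither has the right module $X\otimes Y$
defined by \eqref{right}.
\end{lemma}
\begin{proof}
Let $Z$ be a finite dimensional submodule of $X\otimes Y$, and let $Y_0$ be the smallest
subspace of $Y$ with $Z\subseteq X\otimes Y_0$. Then $Y_0$ is finite dimensional. For $h\in H$
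we have
$$\sum\big((x\otimes y)\cdot h_2\big)\big(S^{-1}(h_1)\otimes 1\big)
=\sum xh_2S^{-1}(h_1)\otimes S(h_3)y=x\otimes S(h)y .$$
Therefore $(\Id\otimes S(h))Z\subseteq X\otimes Y_0$, which gives $S(h)Y_0\subseteq Y_0$. Since
$S$ is onto, $Y_0$ is a submodule of $Y$. So $Y_0=0$ and $Z=0$.
\end{proof}

The following is the counting lemma of Zhao and Zhou \cite[Lemma 3.1]{ZZ}. We need it in terms
of uniform dimension, and their proof gives this form.

\begin{lemma}\label{coord}
Let $R$ be a noetherian algebra, $U$ a submodule of the free right module $R^q$, and $B$ a
finite dimensional subspace of $R$. Then
$$\dim(U\cap B^q)\leqslant\udim U\cdot\dim B .$$
\end{lemma}
\begin{proof}
Take a minimal set $J$ of coordinates such that the projection $U\to R^J$ is injective. For
$j\in J$, the kernel of $U\to R^{J\setminus\{j\}}$ is nonzero, and the sum of these kernels is
direct. Thus $|J|\leqslant\udim U$, and $U\cap B^q$ embeds in $B^J$.
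\end{proof}

The last lemma rests on an observation about spaces of matrices of bounded rank which goes back
to Flanders \cite{Fl}.

\begin{lemma}\label{generic}
Assume that $k$ is infinite. Let $W$ and $F$ be finite dimensional subspaces of an algebra $R$,
and let $\mu>0$ satisfy $\dim(yF)\geqslant\mu$ for all $0\neq y\in W$. Then there are
$\varphi_1,\ldots,\varphi_s\in R^*$ with $s\leqslant 1+\mu^{-1}\dim W$ such that the functionals
$$y\longmapsto\varphi_j(yu)\qquad(1\leqslant j\leqslant s,\ u\in F)$$
span $W^*$.
\end{lemma}
\begin{proof}
Let $K$ be a nonzero subspace of $W$. Choose $\varphi\in R^*$ for which the pairing
$(y,u)\mapsto\varphi(yu)$ on $K\times F$ has the largest possible rank $\rho$. Let
$K'\subseteq K$ and $F'\subseteq F$ be its two kernels. Both have codimension $\rho$.

We claim that $K'F'=0$. Otherwise $\psi(yu)\neq0$ for some $y\in K'$, $u\in F'$ and
$\psi\in R^*$. Take a nonzero $\rho\times\rho$ minor $\alpha$ of the pairing, and border it with
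the row of $y$ and the column of $u$. For the functional $\varphi+\lambda\psi$, the bordered
minor is a polynomial in $\lambda$ whose linear coefficient is $\alpha\psi(yu)\neq0$. It is
nonzero for some $\lambda\in k$, contrary to the choice of $\varphi$.

If $0\neq y\in K'$, the claim gives $\mu\leqslant\dim(yF)\leqslant\rho$. So either $K'=0$ or
$\dim K'\leqslant\dim K-\mu$. Start with $K=W$ and repeat the construction with $K'$ in place of
$K$. We reach $0$ after at most $1+\mu^{-1}\dim W$ steps, and the functionals chosen on the way
have the required property.
\end{proof}

\section{The top Ext-group}

In this section $H$ is a noetherian AS-Gorenstein Hopf algebra of dimension $d$.

\subsection{}{\bf Arbitrary dimension.}

The next theorem is a counterpart for modules of Strebel's theorem on subgroups of infinite
index in Poincar\'e duality groups \cite{St}. Its proof uses Poincar\'e duality, which Brown and
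Zhang \cite{BZ1} developed for AS-regular Hopf algebras. We apply it to modules of finite flat
dimension, so the global dimension need not be finite.

\begin{theorem}\label{top}
For every finitely generated $H$-module $M$, the restriction map
$$\Ext^d_H(M,H)\longrightarrow\Ext^d_H(M_f,H)$$
is bijective. In particular, $\dim\Ext^d_H(M,H)=\dim M_f$.
\end{theorem}
\begin{proof}
Put $Y=M/M_f$. Since $\Ext_H^{d+1}(Y,H)=0$, the first assertion will follow from
$\Ext^d_H(Y,H)=0$. The second is then a consequence of \eqref{fd}.

Let $I$ be an injective cogenerator of the category of right $H$-modules. For every finitely
generated module $Y'$,
\begin{equation}\label{tor}
\Tor^H_i(I,Y')\cong\Hom_{H^{op}}(\Ext^i_H(Y',H),I).
\end{equation}
Hence $I$ has a flat resolution of length at most $d$. Tensoring it with $Y$, we obtain a
bounded flat resolution $F$ of the right module $Z=I\otimes Y$, and
$\Tor^H_d(I,Y)\cong\Tor^H_d(Z,k)$.

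Let $P$ be a resolution of $\int^l$ by finitely generated free right modules. As $F$ is a
bounded complex of flat modules, \eqref{dualint} yields
$$\Hom_{H^{op}}(P,F)\cong F\otimes_H\Hom_{H^{op}}(P,H)\simeq (F\otimes_Hk)[-d].$$
In degree $0$ this reads $\Hom_{H^{op}}(\int^l,Z)\cong\Tor^H_d(Z,k)$. The left-hand side is zero
by Lemma \ref{finite}, because $Y_f=0$. So $\Tor^H_d(I,Y)=0$, and $\Ext^d_H(Y,H)=0$ by
\eqref{tor}.
\end{proof}

\begin{corollary}
A simple $H$-module $M$ is finite dimensional if and only if $\Ext^d_H(M,H)\neq0$. If $H$ is
AS-regular, then a finitely generated module $M$ has projective dimension $d$ if and only if
$M_f\neq0$.
\end{corollary}

\subsection{}{\bf Dimension two.}

\begin{lemma}\label{semiprime}
If $H$ is AS-regular of dimension two, then $H$ is semiprime.
\end{lemma}
\begin{proof}
Let $H^e=H\otimes H^{op}$, and give $H\otimes H$ the outer bimodule structure. By \cite{BZ1} and
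\cite[Lemma 1.3]{RRZ}, $H$ is skew Calabi-Yau. That is, $H$ has a finite resolution by finitely
generated projective $H^e$-modules, $\Ext^p_{H^e}(H,H\otimes H)=0$ for $p\neq2$, and the bimodule
$U=\Ext^2_{H^e}(H,H\otimes H)$ is $H$ twisted on one side by an automorphism.

\emph{Step} 1. For every ideal $I$, the left module $\rann(I)$ is projective, and
$\rann(I)\sigma(I)=0$ for some automorphism $\sigma$ of $H$.

We compute one Ext-group in two ways, as is done for rigid dualizing complexes in \cite{VdB}.
Since $U$ is free on each side, for every left module $Y$ the group $\Ext^p_{H^e}(H,Y\otimes H)$
is $U\otimes_HY$ if $p=2$ and is zero otherwise. Thus the spectral sequence
$$\Ext^p_{H^e}\big(H,\Ext^q_H(H/I,H)\otimes H\big)\Longrightarrow
\Ext^{p+q}_{H^e}(H/I,H\otimes H)$$
collapses, and so does its right-handed version. We obtain isomorphisms of bimodules
$$U\otimes_H\rann(I)\cong\Ext^2_{H^e}(H/I,H\otimes H)\cong\lann(I)\otimes_HU .$$
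So $\rann(I)$ is isomorphic to $\lann(I)$ with both actions twisted by automorphisms. Now
$\lann(I)I=0$. Moreover $\lann(I)$ is the kernel of a map $H\to H^n$ of left modules, so it is
projective, the global dimension being two. Step 1 follows.

\emph{Step} 2. Let $P$ be maximal among the annihilators of nonzero left ideals, and put
$J=\rann(P)$. Then $P$ is a minimal prime and $P\cap J=0$.

The ideal $P$ is prime and $J\neq0$. The trace ideal $\tau$ of the projective left module $J$
satisfies $\tau J=J$ and $P\tau=0$. Hence $\tau\subseteq J$ and $J^2=J$. As $PJ=0$, we conclude
that $J\not\subseteq P$, and then that $P$ is a minimal prime. From $J\sigma(P)=0$ we get
$\sigma(P)\subseteq P$, so $\sigma(P)=P$ and $JP=0$. Therefore $(P+J)(P\cap J)=0$, and
$P\cap J=0$ by the maximality of $P$.

Finally, suppose that the prime radical $N$ is nonzero. Some nonzero left ideal $L\subseteq N$
has a prime annihilator. This annihilator lies in an ideal $P$ as in Step 2, and it equals $P$
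because $P$ is minimal. Then $L\subseteq P\cap J=0$, a contradiction.
\end{proof}

\begin{theorem}\label{two}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra of dimension two. If $H$ is semiprime, then it
is Auslander-Gorenstein. If $H$ has finite global dimension, then it is Auslander-regular.
\end{theorem}
\begin{proof}
By Lemma \ref{semiprime}, $H$ is semiprime in both cases. Let $Q$ be its semisimple quotient
ring, and let $M$ be a finitely generated module. We have
$$\Ext^1_H(M,H)\otimes_HQ\cong\Ext^1_Q(Q\otimes_HM,Q)=0 .$$
So every submodule of $\Ext^1_H(M,H)$ is torsion and has no nonzero map to $H$. By Theorem
\ref{top}, every submodule $X$ of $\Ext^2_H(M,H)$ is finite dimensional. The right-handed form of
\eqref{fd} gives $\Ext^j_{H^{op}}(X,H)=0$ for $j<2$. The condition for right modules follows by
applying $S$.
\end{proof}

\section{From integrals to growth}

In this section $H$ is a noetherian Hopf algebra and $E_0$ is a nonzero finite dimensional
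submodule of $E(H)$. We make no assumption on the injective dimension of $H$.

The space $\Hom_H(H^+,H)$ is a bimodule via $(a\phi b)(x)=\phi(xa)b$. Right multiplication embeds
$H$ in it as a sub-bimodule, with cokernel $E(H)$. For $a\in H^+$ we have
$(a\phi)(x)=x\phi(a)$, so the left action on the cokernel is trivial. Let $L$ be the inverse
image of $E_0$. Then
\begin{equation}\label{L}
0\longrightarrow H\longrightarrow L\longrightarrow E_0\longrightarrow0
\end{equation}
is an exact sequence of bimodules.

\begin{lemma}\label{Lfree}
The left module $L$ embeds in a free module of finite rank.
\end{lemma}
\begin{proof}
Evaluation at generators of $H^+$ embeds the right module $L$ in a free module. So $L$ has no
nonzero finite dimensional right submodule. The annihilator $I$ of the right module $E_0$ has
finite codimension, and we write $I=z_1H+\cdots+z_nH$. The map
$\ell\mapsto(\ell z_1,\ldots,\ell z_n)$ is a homomorphism $L\to H^n$ of left modules. If $\ell$ is
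in its kernel, then $\ell H$ is finite dimensional, and so $\ell=0$.
\end{proof}

\begin{proposition}\label{embed}
For every finitely generated module $M$, the module $M/M_f$ embeds in a free module. In
particular, $M$ is finite dimensional if $\Hom_H(M,H)=0$.
\end{proposition}
\begin{proof}
Put $Y=M/M_f$ and tensor \eqref{L} with $Y$:
$$0\longrightarrow H\otimes Y\longrightarrow L\otimes Y\longrightarrow E_0\otimes Y
\longrightarrow0 .$$
This is an exact sequence of bimodules, where $H$ acts diagonally on the left and through the
first factor on the right. For $x\in E_0$, the map $i_x\colon Y\to E_0\otimes Y$,
$y\mapsto x\otimes y$, is left $H$-linear. Applying the connecting homomorphism to $i_x$, we get
a map of right modules
$$\theta\colon E_0\longrightarrow\Ext^1_H(Y,H\otimes Y).$$
The isomorphism \eqref{Phi} satisfies $\Phi(hb\otimes y)=\Phi(h\otimes y)\cdot b$, where the dot
is the action \eqref{right}. Since $Y$ has a resolution by finitely generated free modules,
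$\Phi$ identifies the target of $\theta$ with the right module $\Ext^1_H(Y,H)\otimes Y$ of
\eqref{right}. The image of $\theta$ is finite dimensional, so $\theta=0$ by Lemma \ref{finite}.

Choose $x\neq0$. The injective map $i_x$ now lifts to an embedding $Y\to L\otimes Y$. By Lemma
\ref{Lfree}, $L\otimes Y$ embeds in $(H\otimes Y)^n$, which is free.
\end{proof}

\begin{proposition}\label{gkone}
We have $\GK H=1$.
\end{proposition}
\begin{proof}
Suppose first that $H$ is algebraic over $k$. Then the regular elements of each prime factor are
units, so each prime factor is simple artinian. Hence the noetherian ring $H$ is artinian, and it
is finite dimensional by Theorem \ref{known}(b). This contradicts $E(H)\neq0$. So there is an
element $a\in H$ which is transcendental over $k$, and $\GK H\geqslant1$.

The Hopf algebra $H(t)$ satisfies the hypothesis of this section over $k(t)$. Consider
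$$M=H(t)/H(t)(t-a).$$
The monic polynomial $t-a$ is regular in $H(t)$, so $\Hom_{H(t)}(M,H(t))=0$. By Proposition
\ref{embed}, $M$ is finite dimensional over $k(t)$. Let $K$ be the annihilator of $M$ in $H$.
Then $H/K$ embeds in a matrix algebra over $k(t)$, and thus $\GK H/K\leqslant1$.

Now $H[t]/H[t](t-a)\cong H$, with $t$ acting as right multiplication by $a$. Hence the
annihilator in $H$ of the coset of $1$ in $M$ is the left ideal
$$T=\{h\in H\mid hp(a)=0\text{ for some }0\neq p\in k[t]\},$$
and $K\subseteq T$. As $T$ is finitely generated, $Tp(a)=0$ for a single nonzero polynomial $p$.
The left ideal $Hp(a)$ is nonzero and is annihilated by $K$. Theorem \ref{zz}(b) gives
$$\GK H=\GK Hp(a)\leqslant\GK H/K\leqslant1 .\qedhere$$
\end{proof}

\section{From growth to integrals}

Up to the end of the proof of Proposition \ref{bound} we assume the following:
\begin{center}
$k$ is infinite, and $H$ is an infinite dimensional affine noetherian Hopf algebra\\
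of subexponential growth with an artinian classical quotient ring.\qquad$(\ast)$
\end{center}
By Theorem \ref{zz}(b), the maximal ideal $H^+$ is not a minimal prime. So it contains a regular
element $a$. Fix a finite dimensional subcoalgebra $V$ which contains $1$ and $a$ and generates
$H$. Put $b(n)=\dim V^n$ and $g=\udim H_H$.

The constant in Theorem \ref{zz}(a) depends on the element. We first remove this dependence.

\begin{lemma}\label{uniform}
There are an integer $e\geqslant0$ and a real number $\kappa>0$ such that
$$\dim(yV^{n+e})\geqslant\kappa\,b(n)\qquad\text{for all }0\neq y\in H\text{ and }n\geqslant0 .$$
\end{lemma}
\begin{proof}
Let $P$ be a minimal prime with $J:=\lann(P)\neq0$, and put $A=H/P$. Each $V^n$ is a
subcoalgebra. Applying Theorem \ref{zz}(a) to one nonzero element of $J$, we find $\kappa_P>0$
such that the image of $V^n$ in $A$ has dimension at least $\kappa_Pb(n)$ for all $n$.

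The right $A$-module $J$ is torsion-free. Indeed, its torsion submodule is an ideal of $H$. Being
finitely generated on the left, it is killed on the right by a regular element of $A$. Its right
annihilator therefore contains $P$ properly and lies in no minimal prime. So this annihilator
contains a regular element of $H$, and the torsion submodule is zero.

Write the quotient ring of $A$ as $M_l(D)$, with $D$ a division ring and with matrix units
$e_{ij}$. Choose a regular element $c\in A$ with $e_{ij}c\in A$ for all $i,j$, and lift $e_{ij}c$
to $c_{ij}\in H$. The module $J$ embeds in a direct sum of copies of the row module $D^l$. Let
$0\neq z\in J$ and $h\in A$. If $ze_{ij}ch=0$ for all $i,j$, then every row of $ch$ is zero, and
so $h=0$. Hence $h\mapsto(zc_{ij}h)_{i,j}$ is injective on $A$. For each $n$ it follows that
\begin{equation}\label{zc}
\dim(zc_{ij}V^n)\geqslant l^{-2}\kappa_P\,b(n)\qquad\text{for some }i,j .
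\end{equation}

Now take minimal primes $P_1,\ldots,P_r$ with $P_1\cdots P_r=0$. Let $X_q$ be a finite set
generating the right ideal $P_1\cdots P_{q-1}$, with $X_1=\{1\}$. Given $y\neq0$, let $q$ be least
such that $yP_1\cdots P_q=0$. For some $x\in X_q$, the element $z=yx$ is nonzero and lies in
$\lann(P_q)$, so \eqref{zc} applies to it. Only finitely many products $xc_{ij}$ and constants
$l^{-2}\kappa_P$ occur. Choose $e$ so that $V^e$ contains all of these products, and let $\kappa$
be the least of these constants.
\end{proof}

Let $\Der$ be the space of linear maps $\delta\colon H\to H\otimes H$ such that
$$\delta(xy)=(x\otimes1)\delta(y)+\delta(x)(1\otimes y).$$
It is a right $H$-module via $(\delta h)(x)=\delta(x)(h\otimes1)$. For any subspace $W$ of $H$, we
likewise regard $H\otimes W$ as a free right module through its first factor. The inner
derivations are
$$\delta_z(x)=(x\otimes1)z-z(1\otimes x)\qquad(z\in H\otimes H).$$
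For $\delta\in\Der$ and $w\in H$, the map $w\delta\colon x\mapsto(1\otimes w)\delta(x)$ is again
in $\Der$.

\begin{lemma}\label{der}
\emph{(a)} The map $z\mapsto\delta_z$ is an injective homomorphism of right modules.

\emph{(b)} The map $\delta\mapsto\sum\delta(a_1)(1\otimes S(a_2))$ is an injective homomorphism
$\Der\to H\otimes H$ of right modules.

\emph{(c)} If $\dim E(H)\geqslant m$, then there are $\partial_1,\ldots,\partial_m\in\Der$ such
that $\sum_iw_i\partial_i$ is inner only when $w_1=\cdots=w_m=0$.
\end{lemma}
\begin{proof}
The maps in (a) and (b) are clearly right $H$-linear. Let $M$ be $H\otimes H$ with the adjoint
action $x\triangleright z=\sum(x_1\otimes1)z(1\otimes S(x_2))$. The map
$$h\otimes w\longmapsto h\triangleright(1\otimes w)=\sum h_1\otimes wS(h_2)$$
has the inverse $h\otimes w\mapsto\sum h_1\otimes wS^2(h_2)$. So $M$ is the free left module on
the subspace $1\otimes H$.

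For $\delta\in\Der$ put $\widetilde\delta(x)=\sum\delta(x_1)(1\otimes S(x_2))$. Then
$$\widetilde\delta(xy)=x\triangleright\widetilde\delta(y)+\epsilon(y)\widetilde\delta(x)
\qquad\text{and}\qquad\delta(x)=\sum\widetilde\delta(x_1)(1\otimes x_2).$$
This is the usual bijection $\Der\to\Hom_H(H^+,M)$, and it sends $\delta_z$ to the map
$x\mapsto x\triangleright z$.

(a) If $\delta_z=0$, then $kz$ is a finite dimensional submodule of the free module $M$. So
$z=0$.

(b) Suppose that $\widetilde\delta(a)=0$. For $x\in H^+$, the Ore condition gives a regular
element $c$ with $cx\in Ha$. Then $c\triangleright\widetilde\delta(x)=0$, and
$\widetilde\delta(x)=0$ because $M$ is free.

(c) Take $f_1,\ldots,f_m\in\Hom_H(H^+,H)$ whose classes in $E(H)$ are linearly independent. Let
$\partial_i$ correspond to $x\mapsto f_i(x)\triangleright(1\otimes1)$. Then $w\partial_i$
corresponds to $x\mapsto f_i(x)\triangleright(1\otimes w)$. Thus the class of
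$\sum_iw_i\partial_i$ in $\Ext^1_H(k,M)\cong E(H)\otimes H$ is $\sum_i[f_i]\otimes w_i$.
\end{proof}

The next proof covers a large space $V^{n+r}$, in a dual sense, by few translates of a smaller
one. In this it resembles the quasi-tilings of Ornstein and Weiss, of which Elek \cite{El} gave a
linear version.

\begin{proposition}\label{bound}
Under the hypothesis $(\ast)$, we have $\dim E(H)\leqslant g/\kappa$.
\end{proposition}
\begin{proof}
Let $m$ be an integer with $m\leqslant\dim E(H)$, and take $\partial_1,\ldots,\partial_m$ as in
Lemma \ref{der}(c). Choose $r\geqslant1$ with $S(V)\subseteq V^r$ and
$\partial_i(V)\subseteq V^r\otimes V^r$ for all $i$. For positive integers $R$ and $n$, put
$$F=V^{R+e},\qquad W=V^{n+r},\qquad
\mathcal Z=\{\delta\in\Der\mid\delta(V)\subseteq H\otimes V^{n+r+1}\}.$$
Then $\mathcal Z$ is a submodule of $\Der$ which contains $\delta_z$ for all $z\in H\otimes W$.

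By Lemmas \ref{uniform} and \ref{generic}, there are $\varphi_1,\ldots,\varphi_s\in H^*$ with
\begin{equation}\label{s}
s\leqslant1+\frac{b(n+r)}{\kappa\,b(R)}
\end{equation}
such that the functionals $y\mapsto\varphi_j(yu)$, $u\in F$, span $W^*$. Let
$$W_0=\{y\in W\mid\varphi_1(y)=\cdots=\varphi_s(y)=0\},\qquad p=\dim W_0\geqslant b(n+r)-s .$$
Choose pairs $(j_i,u_i)$ with $u_i\in F$, $1\leqslant i\leqslant p$, such that the functionals
$\lambda_i(y)=\varphi_{j_i}(yu_i)$ form a basis of $W_0^*$. Define a homomorphism of right modules
$$\pi\colon\mathcal Z\longrightarrow H^p,\qquad
\pi(\delta)=\big((\Id\otimes\varphi_{j_i})\,\delta(u_i)\big)_{1\leqslant i\leqslant p},$$
and let $\mathcal U$ be its kernel.

\medskip\noindent
\emph{Claim 1. For every subspace $B$ of $H$, the map $z\mapsto\pi(\delta_z)$ is a bijection from
$B\otimes W_0$ onto $B^p$.}

\emph{Proof of Claim 1.} For $z\in H\otimes W_0$ we have $(\Id\otimes\varphi_{j_i})(z)=0$.
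Therefore
$$(\Id\otimes\varphi_{j_i})\,\delta_z(u_i)
=u_i\,(\Id\otimes\varphi_{j_i})(z)-(\Id\otimes\lambda_i)(z)=-(\Id\otimes\lambda_i)(z).$$
The claim follows since the $\lambda_i$ form a basis of $W_0^*$.

\medskip\noindent
\emph{Claim 2. We have $\udim\mathcal U\leqslant g\,\big(b(n+2r+1)-b(n+r)+s\big)$.}

\emph{Proof of Claim 2.} Claim 1 with $B=H$ shows that
\begin{equation}\label{split}
\mathcal Z=\{\delta_z\mid z\in H\otimes W_0\}\oplus\mathcal U\cong H^p\oplus\mathcal U .
\end{equation}
Since $\Delta(a)\in V\otimes V$, Lemma \ref{der}(b) embeds $\mathcal Z$ in the free module
$H\otimes V^{n+2r+1}$. Hence $gp+\udim\mathcal U\leqslant g\,b(n+2r+1)$, and it remains to use the
lower bound for $p$.

\medskip\noindent
\emph{Claim 3. We have $m\,b(n)\leqslant b(R+e+r+1)\,\udim\mathcal U$.}

\emph{Proof of Claim 3.} Let $\mathcal E=\sum_iV^n\partial_i$. By Lemma \ref{der}(c), this space
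has dimension $m\,b(n)$ and contains no nonzero inner derivation. Every $\delta\in\mathcal E$
satisfies $\delta(V)\subseteq V^r\otimes W$. So $\mathcal E\subseteq\mathcal Z$, and the
projection onto $\mathcal U$ given by \eqref{split} is injective on $\mathcal E$.

Let $\delta\in\mathcal E$. The Leibniz rule gives $\delta(F)\subseteq V^{R+e+r}\otimes H$, so all
entries of $\pi(\delta)$ lie in $V^{R+e+r}$. By Claim 1, the projection of $\delta$ is
$\delta'=\delta-\delta_z$ with $z\in V^{R+e+r}\otimes W_0$. Consequently
$$\delta'(V)\subseteq B\otimes V^{n+r+1},\qquad\text{where }B=V^{R+e+r+1}.$$
A derivation is determined by its values on $V$. Using bases of $V$ and $V^{n+r+1}$, we may
therefore regard $\mathcal U$ as a submodule of a free right module $H^q$. All the $\delta'$ then
lie in $\mathcal U\cap B^q$, and Lemma \ref{coord} proves the claim.

\medskip
Claims 2 and 3 together with \eqref{s} give
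$$m\leqslant g\,b(R+e+r+1)\left(\frac{b(n+2r+1)-b(n+r)+1}{b(n)}
+\frac{b(n+r)}{b(n)}\cdot\frac1{\kappa\,b(R)}\right).$$
Keep $R$ fixed. By \eqref{ratio}, we can let $n\to\infty$ in such a way that
$b(n+2r+1)/b(n)\to1$. Since $b$ is nondecreasing and unbounded, the first term in the brackets
tends to $0$ and $b(n+r)/b(n)$ tends to $1$. Thus
$$m\leqslant\frac g\kappa\cdot\frac{b(R+e+r+1)}{b(R)}$$
for every $R$. A second application of \eqref{ratio} yields $m\leqslant g/\kappa$.
\end{proof}

We now drop the hypothesis $(\ast)$ and put the results together.

\begin{theorem}\label{main}
For a noetherian Hopf algebra $H$ over an arbitrary field $k$, the following are equivalent:

\emph{(1)} $\GK H=1$;

\emph{(2)} $H$ is AS-Gorenstein of dimension one;

\emph{(3)} the right module $\Ext^1_H(k,H)$ has a nonzero finite dimensional submodule;

\emph{(4)} $\Ext^1_H(k,H)\neq0$ and $\GK H<\infty$.

\noindent If $H$ is semiprime, they are also equivalent to:

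\emph{(5)} $\Ext^1_H(k,H)\neq0$ and every affine subalgebra of $H$ has subexponential growth.

\noindent When \emph{(1)}--\emph{(4)} hold, $H$ is affine, PI and Auslander-Gorenstein.
\end{theorem}
\begin{proof}
Assume (1). Then $H$ is affine by Theorem \ref{known}(c), and affine algebras of GK-dimension one
are PI \cite{SSW}. Theorem \ref{known}(d) now gives (2), (4), (5) and the last assertion. Clearly
(2) implies (3), and (3) implies (1) by Proposition \ref{gkone}.

Suppose that (4) holds, or that $H$ is semiprime and (5) holds. Then $H$ is infinite dimensional,
and it is affine by Theorem \ref{known}(c). The same assumptions hold for $H(t)$ over the infinite
field $k(t)$. So $H(t)$ satisfies $(\ast)$, by Lemma \ref{quot}. Proposition \ref{bound} shows that
$\dim_kE(H)=\dim_{k(t)}E(H(t))$ is finite, which gives (3).
\end{proof}

\begin{corollary}
Let $H$ be a noetherian Hopf algebra.

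\emph{(a)} The dimension of $\Ext^1_H(k,H)$ is $0$, $1$ or infinite. It is $0$ if
$1<\GK H<\infty$.

\emph{(b)} If $H$ has injective dimension one and finite GK-dimension, then $H$ is AS-Gorenstein
and Auslander-Gorenstein, and $\GK H=1$.
\end{corollary}
\begin{proof}
Part (a) is immediate from Theorem \ref{main}. In (b), $H$ is not self-injective, so it is
infinite dimensional and $\Hom_H(k,H)=0$. By \eqref{bidual} we have $\RHom_H(k,H)\neq0$. Hence
$\Ext^1_H(k,H)\neq0$, and condition (4) holds.
\end{proof}

Finally, the hypotheses ``affine'' and ``of GK-dimension one'' in the classification theorem
\cite[Theorem 8.3]{WLD} can be replaced by a condition on a single Ext-group. We use the notation
of \cite{WLD}.

\begin{corollary}
Let $k$ be algebraically closed of characteristic $0$, and let $H$ be a prime noetherian Hopf
algebra of finite global dimension which satisfies one of the conditions \emph{(2)}--\emph{(5)}.
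Then $H$ is isomorphic to $k[x]$, $k[x^{\pm1}]$, the group algebra of the infinite dihedral group,
an infinite dimensional Taft algebra $H(n,t,\xi)$, a generalized Liu algebra $B(n,\omega,\gamma)$,
or one of the Hopf algebras $D(m,d,\xi)$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $H$ is affine of GK-dimension one. According to \cite[Theorem 8.3]{WLD},
every affine prime Hopf algebra of finite global dimension and GK-dimension one is in this list.
\end{proof}

\end{document}
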